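\documentclass[3p,11pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\R{{\mathbb R}}
\def\Lop{{\mathcal L}}
\def\d{{\,\rm d}}
\def\e{{\rm e}}
\def\la{\langle}
\def\ra{\rangle}
\def\ve{{\varepsilon}}
\def\Id{{\bf Id}}
\def\tr{\operatorname{tr}}

\begin{document}

\begin{frontmatter}

\title{A sharp one-sided Liouville theorem for a semilinear Ornstein-Uhlenbeck equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study entire solutions of
\[
\Delta w-\frac12\la x,\nabla w\ra-\frac{\lambda}{p-1}w+|w|^{p-1}w=0
\]
with $p>1$ Sobolev subcritical or critical. For $\lambda\le1$ we prove that a solution is constant as soon as its negative part is $o\big(|x|^{-2(n-1)/(p+3)}\e^{|x|^2/(2(p+3))}\big)$, and that this rate is sharp. In particular, all nonnegative solutions are constant. In the critical case we also find all $\lambda$ for which the Liouville property holds among radial solutions: they form the set $(-\infty,1]\cup\big[\min\big\{2,\frac{3n}{2(n-1)}\big\},2\big]$.
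\end{abstract}

\begin{keyword}
Ornstein-Uhlenbeck operator\sep Liouville theorem\sep critical exponent\sep Rellich-Pohozaev identity\sep Obata identity
\end{keyword}

\end{frontmatter}

\section{Introduction}

This paper is concerned with entire solutions, that is, solutions of class $C^2(\R^n)$, of
\begin{equation}\label{eq}
\Delta w-\frac12\la x,\nabla w\ra-\frac{\lambda}{p-1}w+|w|^{p-1}w=0\quad\mbox{on}\quad\R^n .
\end{equation}
Here $\lambda\in\R$, and $p$ is a real number with $1<p\le p_S$, where $p_S=\frac{n+2}{n-2}$ for $n\ge3$ and $p_S=\infty$ for $n\le 2$. We ask which conditions at infinity, and which values of $\lambda$, force $w$ to be constant.

For $\lambda=1$ the solutions of \eqref{eq} are the backward self-similar profiles of the equation $u_t-\Delta u=|u|^{p-1}u$, and Giga and Kohn \cite{GK} proved that the bounded ones are constant. Giga \cite{G} constructed bounded nonconstant solutions for $\lambda>1$ and $p<p_S$. The two results closest to ours are the following.

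\subsection{The Liouville Theorem in \cite{FS}}
\emph{If $1<p\le p_S$ and $\lambda\le1$, then bounded entire solutions of \eqref{eq} are constant. If $p=p_S$, $n\ge4$ and $\frac{3n}{2(n-1)}\le\lambda\le2$, then bounded radial entire solutions are constant.}

Fabisiak and Sier\.z\k{e}ga close \cite{FS} with two questions. The first is whether boundedness can be replaced by positivity, as in the theorem of Gidas and Spruck \cite{GS} for the Lane-Emden equation. (For radial solutions it can, by \cite[Lemma 2.1]{Mi}.) The second is what happens in the critical case for the remaining $\lambda>1$. Wu gave a partial answer to the first question.

\subsection{Theorem 1.2 in \cite{Wu}}
\emph{If $1<p<p_S$ and $\lambda=1$, then nonnegative entire solutions of \eqref{eq} are constant.}

We answer both questions. For the first one, it turns out that much less than positivity is needed. Write $w^-=\max\{-w,0\}$, put
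\[
G(r):=r^{-\frac{2(n-1)}{p+3}}\exp\Big(\frac{r^2}{2(p+3)}\Big),
\]
and consider the one-sided condition
\begin{equation}\label{H}
\liminf_{R\to\infty}\ \frac{1}{G(R)}\sup_{B_R}w^-=0 .
\end{equation}

\subsection{The One-sided Liouville Theorem}
\emph{Let $1<p\le p_S$ and $\lambda\le1$. Every entire solution of \eqref{eq} that satisfies \eqref{H} is constant. In particular, so is every entire solution that is bounded from one side. Condition \eqref{H} is sharp: for each $\ve>0$ there is a nonconstant radial entire solution with $|w(x)|\le\ve G(|x|)$ for all large $|x|$.}

Since $-w$ is a solution as well, a nonconstant solution must take values above $cG(R)$ and below $-cG(R)$ in every large ball $B_R$, for some $c>0$. The restriction $\lambda\le1$ is necessary also when $p=p_S$. Indeed, this exponent is subcritical in dimension $n-1$, and Giga's solutions on $\R^{n-1}$ extend trivially to $\R^n$. The substance of the second question therefore lies in the radial class.

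\subsection{The Radial Liouville Theorem}
\emph{Let $n\ge3$, $p=p_S$ and $\lambda_n:=\min\big\{2,\frac{3n}{2(n-1)}\big\}$. If $\lambda\in(-\infty,1]\cup[\lambda_n,2]$, then every radial entire solution of \eqref{eq} that satisfies \eqref{H} is constant. For every other $\lambda$ there is a positive, bounded, nonconstant radial entire solution.}

The interval found in \cite{FS} is thus exact for $n\ge4$. For $n=3$ there is one additional Liouville value, $\lambda=2$, at which the quadratic form of \cite{FS} is indefinite.

The last step of our proof of the one-sided theorem uses the Kummer multipliers of \cite{FS}. The main work is to obtain the integrability that they require. For this we start from an identity of Obata type \cite{Ob,GS}, weighted by a negative power of the so-called $P$-function, a device that we take from \cite{Ou,CFP}. Wu \cite{Wu} also uses an identity of Gidas-Spruck type, but his estimate rests on a term that disappears at $p=p_S$. We replace that term by one produced by the drift, through a local identity in the spirit of Kazdan and Warner \cite{KW}.

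Section \ref{prelim} collects the basic identities. In Section \ref{main} we state five propositions and deduce both theorems from them. The propositions are proved in Section \ref{proofs}. A short Discussion follows, and the Appendix lists the properties of Kummer functions that we use.

\section{Preliminaries}\label{prelim}

\subsection{Notational conventions}
We write $r=|x|$, $w_r=\la\nabla w,x/r\ra$ and $\rho=\e^{-r^2/4}$, and we identify radial functions with functions of $r$. Set
\[
\beta=\frac{\lambda}{p-1},\qquad f(s)=|s|^{p-1}s-\beta s,\qquad F(s)=\int_0^sf,\qquad m=\frac{2(p+1)}{p-1}>2 .
\]
Then $p\le p_S$ means $m\ge n$, and $p=p_S$ means $m=n$. Equation \eqref{eq} reads $\Lop w+f(w)=0$, where
\[
\Lop=\Delta-\tfrac12\la x,\nabla\ra,\qquad \Lop^*\zeta=\Delta\zeta+\tfrac12\nabla\cdot(x\zeta)=\rho\Lop(\zeta/\rho).
\]
By Schauder estimates, entire solutions are of class $C^3$. The letters $c$ and $C$ stand for positive constants that may change from line to line, and $M(\cdot,\cdot,\cdot)$ is Kummer's function.

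\subsection{Two integral identities}
Let $\zeta$ and $\sigma$ be smooth, radial and compactly supported, and put $q=\nabla\cdot(x\sigma)=n\sigma+r\sigma'$. Testing \eqref{eq} with $\zeta w$ gives
\begin{equation}\label{A}\tag{A}
\int\zeta|\nabla w|^2=\int\zeta|w|^{p+1}+\int\big(\tfrac12\Lop^*\zeta-\beta\zeta\big)w^2 .
\end{equation}
Testing with $\sigma\la x,\nabla w\ra$ gives
\[
\int\big(\sigma-\tfrac q2\big)|\nabla w|^2+\big(r\sigma'+\tfrac{r^2}2\sigma\big)w_r^2+qF(w)=0 .
\]
We eliminate $\int q|w|^{p+1}$ by means of \eqref{A} and arrive at the identity of \cite[Proposition 1]{FS}:
\begin{equation}\label{B}\tag{B}
\int I|\nabla w|^2+Jw_r^2=\frac1{2(p+1)}\int w^2(\Lop^*+\lambda)q,\qquad I=\sigma-\frac qm,\quad J=r\sigma'+\frac{r^2}2\sigma .
\end{equation}
The integrand on the left equals $I(|\nabla w|^2-w_r^2)+(I+J)w_r^2$. Where $\sigma>0$ we may set $\tau=-r\sigma'/\sigma$, and then
\begin{equation}\label{tau}
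I=\Big(1+\frac{\tau-n}m\Big)\sigma,\qquad I+J=\frac{m-1}m(\tau_*-\tau)\sigma,\qquad \tau_*:=\frac{\frac m2r^2+m-n}{m-1}.
\end{equation}
The borderline weight, for which $\tau=\tau_*$, is
\begin{equation}\label{sstar}
\sigma_*=r^{-\frac{m-n}{m-1}}\exp\Big(-\frac{mr^2}{4(m-1)}\Big)=r^{-n}G^{-p-1}.
\end{equation}
This is how $G$ enters the problem.

For $\mu\ge0$ the weights of \cite[Proposition 2]{FS} are
\[
\sigma_\mu=\rho M\Big(1-\mu,\frac n2+1,\frac{r^2}4\Big),\qquad q_\mu=\nabla\cdot(x\sigma_\mu)=n\rho M\Big(-\mu,\frac n2,\frac{r^2}4\Big).
\]
They satisfy (see the Appendix)
\begin{equation}\label{kum}
(\Lop^*+\mu)q_\mu=0,\qquad|\sigma_\mu^{(j)}|\le C(1+r)^{-n-2\mu-j}\quad(0\le j\le3).
\end{equation}
If $\mu\in[0,1]$ and $m\ge n$, then the functions $I$ and $J$ associated with $\sigma_\mu$ satisfy $I>0$ and $J\ge0$ for $r>0$. Moreover $q_0=n\rho$, and $\sigma_0$ is comparable with $(1+r)^{-n}$.

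\subsection{The radial equation}
Put $h=\frac r2-\frac{n-1}r$ and $\Lambda=r^{n-1}\rho$, so that $\Lambda'=-h\Lambda$. Radial solutions satisfy
\[
w''-hw'+f(w)=0,\qquad\mbox{equivalently}\qquad(\Lambda w')'=-\Lambda f(w).
\]
Let $w_\alpha$ be the solution with $w(0)=\alpha$ and $w'(0)=0$. The energy $H=\frac12w'^2+F(w)$ satisfies $H'=hw'^2\le r(H-\min F)$. Hence $w_\alpha$ exists for all $r$, and $H$ is nondecreasing for $r\ge r_n:=\sqrt{2(n-1)}$.

Now let $\lambda>0$. We denote by $\kappa=\beta^{1/(p-1)}$ the positive zero of $f$; note that $f'(\kappa)=\lambda$. The functions $\omega=r\sigma_\lambda/\rho$ and $Q=q_\lambda/\rho$ satisfy $Q=\omega'-h\omega$ and $Q'=-\lambda\omega$. Differentiation then gives the radial form of \eqref{B}:
\begin{equation}\label{P}
P:=\Lambda\Big[\omega\Big(\frac{w'^2}2+\frac{wf(w)}{p+1}\Big)+\frac{Qww'}{p+1}\Big]=\int_0^r\Lambda\,\Pi\,w'^2,\qquad\Pi:=\omega'-\frac Qm .
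\end{equation}
For $p=p_S$ the Kummer series yields
\begin{equation}\label{Pi}
\Pi=\sum_{j\ge1}\frac{(1-\lambda)_{j-1}}{(\frac n2+1)_j\,(j-1)!}\Big(2j+1-\frac{2(n-1)}n\lambda\Big)\Big(\frac{r^2}4\Big)^j .
\end{equation}
Finally, where $w>0$ and $\omega\ne0$, we may substitute $f(w)=hw'-w''$ in \eqref{P} to find
\begin{equation}\label{Pu}
P=\frac{\Lambda\,\omega^2w^{a+2}}{a(p+1)}\Big(\frac{u'}\omega\Big)',\qquad u=w^{-a},\quad a:=\frac{p-1}2 .
\end{equation}

\section{The Liouville theorems}\label{main}

Both theorems follow from the five propositions below, which are proved in the next section.

\begin{prop}\label{local}
Let $1<p\le p_S$, $\lambda\in\R$, $|x_0|=R\ge2$ and $K\ge R^{2/(p-1)}$. If a solution $w$ of \eqref{eq} satisfies $w\ge-K$ in $B_{2/R}(x_0)$, then
\[
R^n\int_{B_{1/R}(x_0)}|w|^{p+1}\le CK^{p+1},\qquad C=C(n,p,\lambda).
\]
\end{prop}

\begin{prop}\label{growth}
Let $p>1$, $\lambda\in\R$ and $A_R=\{R\le|x|\le R+3/R\}$. If an entire solution satisfies
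\begin{equation}\label{shell}
\liminf_{R\to\infty}\ \frac{1}{G(R)^{p+1}|A_R|}\int_{A_R}|w|^{p+1}=0,
\end{equation}
then
\begin{equation}\label{fin}
\int_{\R^n}\frac{|\nabla w|^2+w^2+|w|^{p+1}}{(1+|x|)^k}<\infty\quad\mbox{for every }k>n .
\end{equation}
\end{prop}

\begin{prop}\label{sharp}
Let $p>1$ and $\lambda\in\R$. Then $\limsup_{r\to\infty}|w_\alpha(r)|/G(r)$ is finite for every $\alpha$, and it tends to $0$ as $\alpha\to0$.
\end{prop}

\begin{prop}\label{exist}
Let $n\ge3$, $p=p_S$ and $\lambda\in(1,\lambda_n)\cup(2,\infty)$. Then $w_\alpha$ is positive and bounded on $[0,\infty)$ for some $\alpha\in(0,\infty)\setminus\{\kappa\}$.
\end{prop}

\begin{prop}\label{three}
Let $n=3$, $p=5$ and $\lambda=2$. A radial entire solution with $\liminf_{r\to\infty}|P(r)|=0$ is constant.
\end{prop}

\begin{proof}[Proof of the One-sided Liouville Theorem]
Sharpness follows from Proposition \ref{sharp}, since $w_\alpha$ is nonconstant for small $\alpha\neq0$.

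Let $w$ satisfy \eqref{H}. For large $R$ we cover $A_R$ by balls $B_{1/|x_0|}(x_0)$, $x_0\in A_R$, of total volume at most $C|A_R|$. The doubled balls lie in $B_{R+5/R}$, so Proposition \ref{local} gives
\[
\frac1{|A_R|}\int_{A_R}|w|^{p+1}\le C\Big(\sup_{B_{R+5/R}}w^-+R^{\frac2{p-1}}\Big)^{p+1}.
\]
Since $G(R+5/R)\le CG(R)$, condition \eqref{shell} holds, and hence so does \eqref{fin}. Up to this point $\lambda$ was arbitrary.

Now let $\lambda\le1$ and $\mu=\max\{\lambda,0\}$. By \eqref{kum} we have $(\Lop^*+\lambda)q_\mu=(\lambda-\mu)q_\mu\le0$. Fix a smooth cut-off $0\le\chi\le1$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and apply \eqref{B} to $\chi(r/R)\sigma_\mu$. The terms in which $\chi$ is differentiated are estimated by \eqref{kum}. With $I$ associated with $\sigma_\mu$, and using $J\ge0$, we obtain
\begin{equation}\label{cut}
\int_{B_R}I|\nabla w|^2\le C\,\Theta(R),\qquad\Theta(R):=R^{-n-2\mu}\int_{B_{2R}\setminus B_R}|\nabla w|^2+w^2 .
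\end{equation}
As $I>0$ for $r>0$, it suffices to show that $\Theta(R)\to0$.

\medskip\noindent{\bf Case of $\lambda\in(0,1]$:} This follows from \eqref{fin} with $k=n+2\lambda$.

\medskip\noindent{\bf Case of $\lambda\le0$:} Here $I=\sigma_0-n\rho/m\ge\sigma_0/2$ for large $r$, so \eqref{cut} gives $\int_{B_R}\sigma_0|\nabla w|^2\le C+C\Theta(R)$. Next we apply \eqref{A} to $\chi(r/R)\sigma_0$. We have $\beta\le0$, and $\Lop^*\sigma_0=\Delta\sigma_0+\frac n2\rho=O(r^{-n-2})$ is integrable against $w^2$ by \eqref{fin}. Therefore
\[
\Psi(R):=\int_{B_R}\sigma_0\big(|\nabla w|^2+|w|^{p+1}\big)\le C+C\Theta(R).
\]
On the other hand, by H\"older's inequality,
\[
\Theta(R)\le C\big(\Psi(2R)-\Psi(R)\big)+C\big(\Psi(2R)-\Psi(R)\big)^{\frac2{p+1}} .
\]
If $\Psi$ were unbounded, these two inequalities would give $\Psi(2R)\ge(1+c)\Psi(R)$ for all large $R$, and $\Psi$ would grow at least like a positive power of $R$. But \eqref{fin} shows that $\Psi(R)=O(R^\delta)$ for every $\delta>0$. Hence $\Psi$ is bounded, so $\Psi(2R)-\Psi(R)\to0$ and $\Theta(R)\to0$.
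\end{proof}

\begin{proof}[Proof of the Radial Liouville Theorem]
The case $\lambda\le1$ has just been treated, and the existence statement is Proposition \ref{exist}. Let $\lambda\in[\lambda_n,2]$ and let $w$ be a radial solution satisfying \eqref{H}. As above, \eqref{fin} holds. By \eqref{kum} and \eqref{P},
\[
|P|\le Cr^{-2\lambda}\big(w'^2+w^2+|w|^{p+1}\big)\quad\mbox{for }r\ge1 .
\]
Thus $\int_1^\infty|P|\d r/r<\infty$, and $\liminf_{r\to\infty}|P|=0$. For $n=3$ we conclude by Proposition \ref{three}. For $n\ge4$ all coefficients in \eqref{Pi} are nonpositive and the second is negative, so $\Pi<0$ for $r>0$, as was found in \cite{FS}. Then \eqref{P} forces $w'\equiv0$.
\end{proof}

\section{Proofs of Propositions \ref{local} through \ref{three}}\label{proofs}

\begin{proof}[Proof of Proposition \ref{local}]
All constants in this proof depend on $n$, $p$ and $\lambda$ only.

\emph{Step 1: normalisation.} Recall that $a=\frac{p-1}2=\frac2{m-2}$. Put $\ell=K^{-a}$, $L=1/(R\ell)\ge1$ and
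\[
W(y)=2+K^{-1}w(x_0+\ell y)\ge1,\qquad y\in B_{2L}.
\]
It suffices to prove that $\int_{B_L}W^{p+1}\le CL^n$. We have
\[
\Delta W=\la b,\nabla W\ra-W^p-g(W),
\]
where $b=\frac\ell2(x_0+\ell y)$ and $g(s)=|s-2|^{p-1}(s-2)-s^p-\beta\ell^2(s-2)$. Note that
\[
\frac1{4L}\le|b|\le\frac1L,\qquad\nabla b=\frac{\ell^2}2\Id,\qquad\ell\le\frac1L,\qquad|g(s)|+s|g'(s)|\le C(s^{p-1}+s)\quad(s\ge1).
\]
The function $u=W^{-a}$ takes values in $(0,1]$ and satisfies
\[
\Delta u=S+\eta,\qquad S:=\frac1u\Big(a+\frac m2|\nabla u|^2\Big),\qquad\eta:=\la b,\nabla u\ra+\gamma(u),
\]
where $\gamma(u)=au\,g(W)/W$. With $\nu=\min\{1,\frac{m-2}2\}$, the bound on $g$ and the definition of $S$ give
\begin{equation}\label{basic}
|\gamma(u)|+u|\gamma'(u)|\le Cu^{\nu-1},\qquad a\le\frac au\le S,\qquad|\nabla u|^2\le\frac2muS .
\end{equation}
Define the symmetric matrix field $E=\nabla^2u-\frac Sm\Id$. Differentiating $S$, we find $\nabla S=\frac muE\nabla u$. Hence $\nabla\cdot E=\frac{m-1}uE\nabla u+\nabla\eta$, that is,
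\begin{equation}\label{divE}
\nabla\cdot(u^{1-m}E)=u^{1-m}\nabla\eta,\qquad\mbox{where}\quad\nabla\eta=Eb+\frac Smb+\Big(\frac{\ell^2}2+\gamma'(u)\Big)\nabla u .
\end{equation}
We shall pair \eqref{divE} first with $S^{-1/2}\nabla u$ and then with $b$.

\emph{Step 2: an inequality of Obata type.} Let $X=u^{1-m}S^{-1/2}E\nabla u$ and
\[
D=|E|^2+\frac{m-n}{m^2}S^2 .
\]
Since $\tr E=\eta+\frac{m-n}mS$, we have $\tr(E\nabla^2u)=D+S\eta/m$, and \eqref{divE} gives
\[
u^{m-1}S^{1/2}\,\nabla\cdot X=D-\frac{m}{2uS}|E\nabla u|^2+\frac{S\eta}m+\la\nabla\eta,\nabla u\ra .
\]
Let $\xi_1,\dots,\xi_n$ be the eigenvalues of $E$, with $|\xi_1|$ the largest. By \eqref{basic}, $\frac m{2uS}|E\nabla u|^2\le\xi_1^2$. Because $m\ge n$, the Cauchy-Schwarz inequality yields
\[
(\eta-\xi_1)^2=\Big(\sum_{i\ge2}\xi_i-(m-n)\frac Sm\Big)^2\le(m-1)(D-\xi_1^2).
\]
Hence $D\le2\eta^2+(2m-1)(D-\xi_1^2)$, and so $D-\xi_1^2\ge\frac D{2m}-\eta^2$. Further, \eqref{basic} gives $|\nabla u|\le CS^{1/2}$ and $|\eta|\le C(S^{1/2}+u^{\nu-1})\le CS$. Together with the formula for $\nabla\eta$ this implies
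\[
\eta^2+S|\eta|+|\nabla\eta||\nabla u|\le\frac D{8m}+CS^{3/2}+Cu^{\nu-1}S .
\]
If $m\ge3$, then $\nu\ge\frac12$ and the last term is at most $CS^{3/2}$. If $m<3$, then $n\le2<m$ and $D\ge cS^2$, so the last term is at most $CS^{2-\nu}\le\frac D{8m}+CS^{3/2}$. In both cases
\begin{equation}\label{obata}
\nabla\cdot X\ge\frac1{4m}u^{1-m}S^{-1/2}|E|^2-Cu^{1-m}S,\qquad|X|\le Cu^{1-m}|E| .
\end{equation}
Take a cut-off $0\le\phi\le1$, compactly supported in $B_{2L}$, with $\phi=1$ on $B_L$ and $|\nabla\phi|\le2/L$. Let $N=4m/\nu$ and
\begin{align*}
T_1&=\int u^{1-m}S^{-1/2}|E|^2\phi^N,&T_2&=\int u^{1-m}S\phi^N,\\
T_3&=\int u^{1-m}|E|\phi^{N-1},&T_4&=\int u^{\nu-m}\phi^{N-4}.
\end{align*}
Integrating \eqref{obata} against $\phi^N$ gives
\begin{equation}\label{T1}
T_1\le C(T_2+T_3).
\end{equation}

\emph{Step 3: the contribution of the drift.} By \eqref{divE},
\[
\nabla\cdot(u^{1-m}Eb)=u^{1-m}\Big(\frac Sm|b|^2+\la Eb,b\ra+\frac{\ell^2}2\tr E\Big)+\la b,\nabla Z(u)\ra,
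\]
where $Z(u)=\int_1^us^{1-m}\big(\frac{\ell^2}2+\gamma'(s)\big)\d s$. By \eqref{basic}, $|Z(u)|\le Cu^{\nu-m}$. Multiply the identity by $L^2\phi^N$, integrate, and integrate by parts on the left and in the last term. The quantities $L|b|$, $L|\nabla\phi|$ and $L\ell$ are bounded, while $L|b|\ge\frac14$. Therefore
\begin{equation}\label{T2}
T_2\le C(T_3+T_4).
\end{equation}

\emph{Step 4: conclusion.} Two applications of Young's inequality, and the bound $u^{1-m}\le u^{\nu-m}$, give for every $\delta>0$
\[
T_3\le\delta T_1+C_\delta\int u^{1-m}S^{1/2}\phi^{N-2}\le\delta(T_1+T_2)+C_\delta T_4 .
\]
With $\delta$ small, \eqref{T1} and \eqref{T2} imply $T_2\le CT_4$. Now $T_2\ge a\int u^{-m}\phi^N$, and by the choice of $N$
\[
T_4=\int\big(u^{-m}\phi^N\big)^{1-\frac\nu m}\le|B_{2L}|^{\frac\nu m}\Big(\int u^{-m}\phi^N\Big)^{1-\frac\nu m}.
\]
Hence $\int u^{-m}\phi^N\le CL^n$. Since $u^{-m}=W^{p+1}$, the proof is complete.
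\end{proof}

\begin{proof}[Proof of Proposition \ref{growth}]
Since $w^2\le1+|w|^{p+1}$, the term $w^2$ in \eqref{fin} may be ignored. Constants may now depend on $w$, but not on the parameters $\ve\in(0,1]$ and $R$.

\emph{Step 1: some polynomial weight is admissible.} Let $k_0=n+\frac{5m}2$ and
\[
\sigma=\big(r^{k_0}+\ve\,\e^{1/r}/\sigma_*\big)^{-1}.
\]
The corresponding $\tau$ is a convex combination of $k_0$ and $\tau_*-1/r$. Fix $r_0\ge1$ such that $\tau_*-1/r\ge k_0$ for $r\ge r_0$. For such $r$, \eqref{tau} gives
\[
I|\nabla w|^2+Jw_r^2\ge\frac\sigma{2r}|\nabla w|^2 .
\]
The function $1/\sigma$ is a sum of two positive functions whose $j$-th derivatives are bounded by $Cr^j$ times the function itself. Hence $|\sigma^{(j)}|\le Cr^j\sigma$ for $j\le3$, and $|(\Lop^*+\lambda)q|\le Cr^4\sigma$.

For large $R$ let $\chi$ be a radial cut-off that equals $1$ on $\Omega=\{r_0+1\le r\le R+1/R\}$ and is supported in $\{r_0\le r\le R+2/R\}$. We take it independent of $R$ in the inner transition layer, and with $|\chi^{(j)}|\le CR^j$ in the outer layer $\Sigma=\{R+1/R\le r\le R+2/R\}$. Apply \eqref{B} to $\chi\sigma$ and \eqref{A} to $\chi\sigma/r$. The inner layer contributes a bounded amount. On $\Sigma$ we have $\sigma\le\sigma_*(R)/\ve$. Thus
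\[
\int_\Omega\frac\sigma r\big(|\nabla w|^2+|w|^{p+1}\big)\le C+C\int_\Omega r^4\sigma w^2+\frac C\ve R^2\sigma_*(R)\int_\Sigma\big(|\nabla w|^2+R^2w^2\big).
\]
Use \eqref{A} once more, with a cut-off supported in $A_R$ and equal to $1$ on $\Sigma$. Since $R^2w^2\le|w|^{p+1}+R^m$, we get
\[
\int_\Sigma\big(|\nabla w|^2+R^2w^2\big)\le C\int_{A_R}\big(|w|^{p+1}+R^m\big).
\]
As $|A_R|\le CR^{n-2}$, relation \eqref{sstar} gives $R^2\sigma_*(R)\le CG(R)^{-p-1}|A_R|^{-1}$. By \eqref{shell}, the contribution of $\Sigma$ therefore tends to $0$ along a sequence $R\to\infty$. For the remaining term we use
\[
Cr^4\sigma w^2\le\frac\sigma{2r}|w|^{p+1}+C'r^{\frac{5m}2-1}\sigma\le\frac\sigma{2r}|w|^{p+1}+C'r^{-n-1}.
\]
We absorb the first summand, let $R\to\infty$ along the sequence, and then let $\ve\to0$. Monotone convergence gives \eqref{fin} for $k=k_0+1$.

\emph{Step 2: every $k>n$ is admissible.} Let $\sigma=r^{-k}(1+\ve r^2)^{-k_0-2}$. Now $k\le\tau\le k+2k_0+4$ and $|\sigma^{(j)}|\le Cr^{-j}\sigma$. So, outside a fixed ball $B_{r_1}$,
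\[
I|\nabla w|^2+Jw_r^2\ge\sigma|\nabla w|^2,\qquad|(\Lop^*+\lambda)q|+|\Lop^*\sigma|\le C\sigma .
\]
Apply \eqref{A} and \eqref{B} to $\sigma$, multiplied by a fixed inner cut-off and by an outer cut-off at scale $R$. By Step 1, $r^2\sigma(|\nabla w|^2+w^2+|w|^{p+1})$ is integrable at infinity, so the outer cut-off can be removed by dominated convergence. This leaves
\[
\int_{r>r_1+1}\sigma\big(|\nabla w|^2+|w|^{p+1}\big)\le C+C\int_{r>r_1+1}\sigma w^2\le C'+\frac12\int_{r>r_1+1}\sigma|w|^{p+1},
\]
where we used Young's inequality and $k>n$. It remains to let $\ve\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Let $w=w_\alpha$ and $r\ge1$; the constants below do not depend on $\alpha$. Put
\[
H_0=\frac{w'^2}2+\frac{|w|^{p+1}}{p+1},\qquad\widetilde H=H-\frac2{p+3}hww' .
\]
Since $|ww'|+w^2\le C(1+H_0)^{1-1/m}$, we have
\[
|\widetilde H-H_0|\le Cr(1+H_0)^{1-1/m}\le\tfrac12H_0+Cr^m .
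\]
The equation gives
\[
\widetilde H'=\frac m{m-1}hH_0-\frac2{p+3}\big(\beta hw^2+(h'+h^2)ww'\big).
\]
Consequently $\big|\widetilde H'-\frac m{m-1}h\widetilde H\big|\le Cr^2(|\widetilde H|+r^m)^{1-1/m}$. Because $(\log G^{p+1})'=\frac m{m-1}h$, the quotient $Y=\widetilde H/G^{p+1}$ satisfies
\[
|Y'|\le Cr^{m+1}G^{-a}(1+|Y|).
\]
By Gronwall's lemma, for $r\ge r_1\ge1$,
\[
1+|Y(r)|\le\big(1+|Y(r_1)|\big)\exp\Big(C\int_{r_1}^\infty s^{m+1}G^{-a}\d s\Big).
\]
The integral converges, so $Y$ is bounded. Choosing first $r_1$ large and then $|\alpha|$ small makes $\limsup|Y|$ as small as we wish. Finally, $\limsup(|w|/G)^{p+1}\le2(p+1)\limsup|Y|$.
\end{proof}

\subsection{Radial solutions of eventually constant sign}
The last two propositions use the following lemma. Its boundedness assertion is essentially \cite[Lemma 2.1]{Mi}.

\begin{lem}\label{ode}
Let $n\ge3$ and $\lambda>0$, and let $w$ be a radial entire solution.
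\begin{enumerate}[a)]
\item The inequalities $w>0$ and $w'>0$ cannot both hold on a whole half-line.
\item If $w(r)\ne0$ for all large $r$, then $H\le0$ on $[r_n,\infty)$. In particular, $w$ and $w'$ are bounded.
\end{enumerate}
\end{lem}

\begin{proof}
a) Suppose that they do. If $w\le\kappa$ throughout, then $\Lambda w'$ is nondecreasing, so $w'\ge c/\Lambda$ and $w$ is unbounded, which is absurd. Otherwise $w>\kappa$ for large $r$, and
\[
\Lambda(r)w'(r)\ge\int_r^\infty\Lambda f(w)\ge f(w(r))\,r^{n-2}\int_r^\infty s\rho\d s=\frac2r\Lambda(r)f(w(r)).
\]
Thus $w'/f(w)\ge2/r$, which is impossible because $1/f$ is integrable at infinity.

b) We may assume that $w>0$ for large $r$. If the claim fails, then $H\ge c>0$ for large $r$. At any large critical point we then have $F(w)>0$, so $w>\kappa$ and the point is a strict maximum. Hence $w$ is eventually monotone and, by a), it decreases to a limit $l\ge0$. As $w'\to0$ along a sequence, $F(l)\ge c$ and so $l>\kappa$. But then $w''=hw'-f(w)\le-f(l)<0$ for large $r$, which contradicts $w>0$.
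\end{proof}

\subsection{Shooting}

\begin{proof}[Proof of Proposition \ref{exist}]
By Lemma \ref{ode}, a positive solution is bounded. Suppose then that $w_\alpha$ has a zero for every $\alpha\in(0,\infty)\setminus\{\kappa\}$. Let $\mathcal N(\alpha)$ be the number of its critical points lying strictly between the origin and the first zero. By uniqueness for the ODE, the zeros of a nonconstant solution are simple and its critical points, the origin included, are nondegenerate. Hence $\mathcal N$ is constant on $(0,\kappa)$ and on $(\kappa,\infty)$.

As $\alpha\to\kappa$ we have $(w_\alpha-\kappa)/(\alpha-\kappa)\to Q/n$ in $C^1_{\rm loc}$. The function $Q'=-\lambda\omega$ changes sign $\lceil\lambda-1\rceil$ times on $(0,\infty)$. Therefore
\begin{equation}\label{count}
\mathcal N(\alpha)\ge\lceil\lambda-1\rceil\quad\mbox{for all }\alpha\in(0,\infty)\setminus\{\kappa\}.
\end{equation}

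\medskip\noindent{\bf Case of $\lambda>2$:} As $\alpha\to0$ we have $w_\alpha/\alpha\to\psi=M(\beta,\frac n2,\frac{r^2}4)$ in $C^1_{\rm loc}$. Since $\psi'/\psi\to\infty$, we may fix $r_1\ge r_n$ with $\psi'(r_1)^2>\beta\psi(r_1)^2$. For small $\alpha$ we have $0<w_\alpha<\kappa$, and hence $w_\alpha'>0$, on $(0,r_1]$. Also $H(r_1)>0$, so $H>0$ on $[r_1,\infty)$, and every later critical point with $w_\alpha>0$ is a strict maximum. Thus $\mathcal N(\alpha)\le1$, contrary to \eqref{count}.

\medskip\noindent{\bf Case of $1<\lambda<\lambda_n$:} The first coefficient in \eqref{Pi} is positive, so we can fix $r_1>0$ with $\Pi\ge cr^2$ and $\omega\ge r/2$ on $[0,r_1]$. In particular $P\ge0$ there. Let $\alpha$ be large and $u=w_\alpha^{-a}$, where now $a=\frac2{n-2}$. As long as $r\le r_1$ and $w_\alpha$ stays positive, \eqref{Pu} shows that $u'/\omega$ is nondecreasing. Hence
\[
u'/\omega\ge u''(0)=\frac an\alpha^{-a-1}f(\alpha)\ge c\alpha^a .
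\]
So $w_\alpha$ is decreasing on this interval. By \eqref{count} it cannot reach zero in this way, and it follows that
\begin{equation}\label{tail}
w_\alpha'<0\quad\mbox{and}\quad0<v_\alpha:=\alpha w_\alpha\le Cr^{2-n}\quad\mbox{on }(0,r_1].
\end{equation}
(Bounds of this type go back to Atkinson and Peletier \cite{AP}.) The function $v_\alpha$ solves $\Lop v-\beta v+\alpha^{1-p}|v|^{p-1}v=0$. By \eqref{tail} and this equation, $v_\alpha(r_1)$ and $v_\alpha'(r_1)$ are bounded. Hence $\alpha^2P(r_1)$ is bounded and, along a sequence $\alpha\to\infty$, $v_\alpha$ converges in $C^1_{\rm loc}(0,\infty)$ to a solution $v$ of $\Lop v=\beta v$. At the scale of the maximum,
\[
U_\alpha(s):=\alpha^{-1}w_\alpha(\alpha^{-a}s)\longrightarrow U(s)=\Big(1+\frac{s^2}{n(n-2)}\Big)^{-\frac{n-2}2}\quad\mbox{in }C^1_{\rm loc}[0,\infty).
\]

If $n\ge4$, then \eqref{P} gives
\[
\alpha^2P(r_1)\ge c\alpha^2\int_0^{r_1}r^{n+1}w_\alpha'^2\d r=c\,\alpha^{\frac{2(n-4)}{n-2}}\int_0^{r_1\alpha^a}s^{n+1}U_\alpha'^2\d s\longrightarrow\infty .
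\]
For $n=4$ the divergence follows from Fatou's lemma and $\int_0^\infty s^5U'^2\d s=\infty$. This is a contradiction.

If $n=3$, then $\beta=\lambda/4<\frac12$, and $y=rv$ solves the regular equation
\[
y''-\frac r2y'+\Big(\frac12-\beta\Big)y=0 .
\]
For fixed $r\le r_1$ and large $\alpha$, the convergence of $U_\alpha$ and \eqref{tail} give
\[
-r^2\rho\,v_\alpha'(r)=\alpha\int_0^rs^2\rho\,(w_\alpha^5-\beta w_\alpha)\d s\ge c-Cr^2 .
\]
Since $-r^2v'=y-ry'$, we conclude that $y(0)>0$. The monotonicity of $u'/\omega$ passes to the limit, so near the origin the function
\[
\frac{(v^{-2})'}\omega=\frac2{y(0)^2}-\frac{6y'(0)}{y(0)^3}\,r+O(r^2)
\]
is nondecreasing. Hence $y'(0)\le0$. As long as $y>0$ we have $(\rho y')'<0$, so $y'<0$ and $y''<0$. Therefore $y$ has a first zero $R$, and $v'<0$ on $(0,R]$. By \eqref{tail} and the convergence $v_\alpha\to v$, we get $\mathcal N(\alpha)=0$ for large $\alpha$ in our sequence. This contradicts \eqref{count}.
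\end{proof}

\subsection{The exceptional value in dimension three}

\begin{proof}[Proof of Proposition \ref{three}]
In this case $\beta=\frac12$, $r_n=2$ and
\[
\omega=r-\frac{r^3}{10},\qquad Q=3-r^2+\frac{r^4}{20},\qquad\Pi=\frac{r^2(2-r^2)}{60}.
\]
Put $z=r^2w'$. Since $(2r\rho)'=(2-r^2)\rho$, identity \eqref{P} becomes
\begin{equation}\label{P3}
P(r)=\frac1{60}\int_0^r(2-s^2)\rho z^2\d s=\frac{r\rho z^2}{30}-\frac1{15}\int_0^rs\rho zz'\d s .
\end{equation}
Suppose that $w$ is nonconstant; we may assume that $\alpha=w(0)>0$. Then $P$ is strictly increasing on $[0,\sqrt2]$ and strictly decreasing afterwards. By the hypothesis,
\[
P>0\mbox{ on }(0,\infty),\qquad P(\infty)=0 .
\]
At a zero of $w$ we have $P=\frac12\Lambda\omega w'^2$, so all zeros lie in $(0,\sqrt{10})$. By Lemma \ref{ode}, $w$ and $w'$ are bounded and $H\le0$ on $[2,\infty)$. As $H>0$ at a zero of $w$, all zeros in fact lie in $(0,2)$.

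\medskip\noindent{\bf Case of $\alpha<\kappa$:} Let $r_*=\sqrt{10/3}$. On $[0,r_*]$ we have $Q\ge Q(r_*)=\frac29$, and both $\omega$ and $\Lambda=r^2\rho$ are increasing. As long as $w<\kappa$, we have $w'>0$, and $d=\kappa-w$ solves $\Lop d+Vd=0$ with
\[
V=\frac{f(\kappa)-f(w)}{\kappa-w}\le f'(\kappa)=2
\]
by convexity. Since $\Lop Q+2Q=0$, the quotient $d/Q$ is nondecreasing by Sturm's comparison. Hence $w<\kappa$ on all of $[0,r_*]$. Next,
\[
w'''-hw''-h'w'+f'(w)w'=0,\qquad\omega''-h\omega'-h'\omega+2\omega=0,
\]
so that
\[
\big(\Lambda(w''\omega-w'\omega')\big)'=\Lambda\big(2-f'(w)\big)w'\omega\ge0\quad\mbox{on }(0,r_*].
\]
Thus $w'/\omega$ is nondecreasing there, and so is $\Xi=\Lambda w'^2$. It follows that
\[
60P(r_*)=\int_0^{r_*}s^2(2-s^2)\,\Xi\d s\le\Xi(\sqrt2)\int_0^{r_*}s^2(2-s^2)\d s=0,
\]
a contradiction.

\medskip\noindent{\bf Case of $\alpha>\kappa$:} Let $R<2$ be the first zero of $w$, or $R=\infty$ if there is none. We claim that $w'<0$ on $(0,R)$. For $r<\min\{R,\sqrt{10}\}$ this follows from \eqref{Pu}, which gives $u'/\omega\ge u''(0)>0$. If $R=\infty$, then at any critical point in $[\sqrt{10},\infty)$ we have $0<6P=\Lambda\omega wf(w)$. There $f(w)<0$, so every such point is a strict minimum. After the first of them $w$ would increase for ever, contrary to Lemma \ref{ode}. This proves the claim.

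The function $y=rw$ satisfies $(\rho y')'=-r\rho w^5$. Moreover $y'(R)<0$ if $R$ is finite, and $\rho y'\to0$ at infinity. Since $w$ is decreasing, for $0<r<R$ we obtain
\[
\rho(r)y'(r)\le\int_r^Rs\rho w^5\d s<2\rho(r)w(r)^5,\qquad\mbox{whence}\qquad y''=\frac r2(y'-2w^5)<0 .
\]
Now $z=ry'-y$, so $z'=ry''<0$ and $zz'>0$ on $(0,R)$. If $R=\infty$, then \eqref{P3} gives $P(\infty)<0$, which is false. If $R<2$, then \eqref{P3} gives
\[
\frac{\rho z^2}{2R}\Big(1-\frac{R^2}{10}\Big)=P(R)<\frac{R\rho z^2}{30}\quad\mbox{at }r=R .
\]
This means $R^2>6$, again a contradiction.
\end{proof}

\section{Discussion}

The exponent $p_S$ enters the proof of the one-sided theorem twice: in Step 2 of Proposition \ref{local}, and through the sign of $I$ near the origin. Propositions \ref{growth} and \ref{sharp} hold for all $p>1$ and all $\lambda$. In particular, $G$ is also the exact threshold for the estimate \eqref{fin} in the supercritical range. We make no claim about the Liouville property in that range. It is known to fail there for $\lambda=1$ and suitable $p$, see \cite{BQ}.

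Some restriction on $\lambda$ or some use of the drift is unavoidable in the critical case, since without the lower order terms \eqref{eq} has a noncompact family of positive solutions. Step 3 of Proposition \ref{local} shows, for every $\lambda$, that the drift bounds the energy of solutions which are bounded from below, on balls away from the origin. At the origin the drift vanishes, and the radial threshold $\lambda_n$ is of Brezis-Nirenberg type \cite{BN}. For $n\ge4$ it is determined by the first coefficient in \eqref{Pi}. For $n=3$ it is a global quantity: $\lambda=2$ is the value at which $1/r$ solves $\Lop v=\beta v$.

For $n=3$ and $n=4$ the set of Liouville values in the radial class is $(-\infty,1]\cup\{2\}$. The isolated value suggested in \cite{FS} for $n=4$ therefore does occur. Our shooting argument does not count the nonconstant solutions, and we do not know whether the positive radial one is unique for $1<\lambda<\lambda_n$.

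\section*{Appendix}

The following facts can be found in \cite[Chapter 13]{DLMF}. For $B>0$, Kummer's function is
\[
M(A,B,\xi)=\sum_{j\ge0}\frac{(A)_j}{(B)_j}\frac{\xi^j}{j!},\qquad(A)_j=A(A+1)\cdots(A+j-1).
\]
\begin{itemize}
\item The function $\psi=M(A,\frac n2,\frac{r^2}4)$ is the radial solution of $\Lop\psi=A\psi$ with $\psi(0)=1$.
\item One has $\partial_\xi M(A,B,\xi)=\frac ABM(A+1,B+1,\xi)$ and $\e^{-\xi}M(A,B,\xi)=M(B-A,B,-\xi)$.
\item As $\xi\to\infty$, $M(A,B,-\xi)=O(\xi^{-A})$. If $A>0$, then $M(A,B,\xi)\sim\frac{\Gamma(B)}{\Gamma(A)}\e^\xi\xi^{A-B}$.
\item If $A<0$, then $M(A,B,\cdot)$ has exactly $\lceil-A\rceil$ positive zeros, all simple.
\end{itemize}
In particular $\sigma_\mu=M(\frac n2+\mu,\frac n2+1,-\frac{r^2}4)$, and \eqref{kum} follows. We have $\sigma_1=\rho$, while for $0\le\mu<1$ Euler's integral gives
\[
\sigma_\mu(r)=c_\mu\int_0^1t^{\frac n2+\mu-1}(1-t)^{-\mu}\e^{-tr^2/4}\d t,\qquad c_\mu>0 .
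\]
So for $\mu\in[0,1]$ and $r>0$ we have $\sigma_\mu>0$, $\sigma_\mu'<0$ and $J=r\sigma_\mu'+\frac{r^2}2\sigma_\mu\ge0$. If $m\ge n$, it also follows that $I=(1-\frac nm)\sigma_\mu-\frac rm\sigma_\mu'>0$.

\end{document}
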